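\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\DM}{\mathrm{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ICoh}{\mathrm{IndCoh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Crys}{\mathbf{Crys}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\MOD}{\textbf{-mod}}
\newcommand{\Mod}{\text{-}\mathrm{mod}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Tan}{\mathbf{T}}
\newcommand{\Cot}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{{\Rightarrow}}
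\newcommand{\per}{\mathrm{per}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Beyond the quasi-smooth case]{Hochschild cochains and sheared D-modules beyond the quasi-smooth case}
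\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo, Lin and Reeves proved that ind-coherent sheaves on a quasi-smooth scheme $Z$ form a Morita equivalence between the monoidal category $\HH(Z)$ of modules over Hochschild cochains and sheared D-modules on the scheme of singularities. We extend this to every bounded derived scheme with perfect cotangent complex. The tensor product of D-modules is replaced by a star product, Fourier dual to convolution on a family of unipotent groups.

We prove that this correction can be avoided exactly when the even homotopy Lie algebras of $Z$ are abelian. In all other cases $\HH(Z)$ is not Morita equivalent to any symmetric monoidal category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{} Let $z$ be a closed point of a scheme $Z$ in characteristic zero. It is classical that the Yoneda algebra of the residue field at $z$ is the enveloping algebra of a graded Lie algebra, the \emph{homotopy Lie algebra} $H^*(\Tan_{Z,z}[-1])$. If $Z$ is quasi-smooth, this Lie algebra lives in degrees $1$ and $2$, so its even part is abelian. The duals of the even parts then form the scheme $\Sing(Z)$, in which coherent sheaves have their singular supports \cite{AG15}.

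\subsubsection{} Beraldo \cite{Be19,Be21} organized the theory of singular support around the monoidal category
\[
\HH(Z)=\ICoh_0((Z\times Z)^\wedge_Z)\subset \ICoh(Z\times Z)\simeq\End(\ICoh(Z)).
\]
It consists of the kernels supported on the diagonal whose $!$-restriction to $Z$ lies in the image of $\Upsilon_Z=(-)\otimes\omega_Z:\QCoh(Z)\to\ICoh(Z)$. For affine $Z$, it is the category of modules over Hochschild cochains. The main theorem of Beraldo, Lin and Reeves \cite{BLR} says that, for quasi-smooth $Z$, the category $\ICoh(Z)$ defines a Morita equivalence
\begin{equation}\label{eq:BLR}
\HH(Z)\MOD\simeq(\DM(\Sing(Z))^\sh,\otimes)\MOD,
\end{equation}
where $(-)^\sh$ denotes shearing.

\subsubsection{} The category $\HH(Z)$ is defined whenever $Z$ is bounded and \emph{lfp}, that is, has perfect cotangent complex. The even homotopy Lie algebras of such a scheme can live in many degrees and need not be abelian. We determine what becomes of \eqref{eq:BLR} in this generality.

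\subsection{Statement of results}

\subsubsection{Morita equivalence} Let $Z$ be bounded and lfp. We set
\[
\Sing(Z)=\Spec_{Z_\red}\Sym\Big(\bigoplus_{j\ge1}H^{2j-1}(\Tan_Z|_{Z_\red})\Big),
\]
with the $j$-th summand in $\Gm$-weight $j$. For quasi-smooth $Z$, this is the usual scheme of singularities up to nilpotents. We will see that its fiber at $z$ is dual to the nilpotent Lie algebra
\[
\fg_z=\bigoplus_{j\ge1}H^{2j}(\Tan_{Z,z}[-1]).
\]

\begin{theorem}\label{thm:main}
Let $Z$ be a bounded lfp scheme. The category $\DM(\Sing(Z))^\sh$ has a canonical monoidal structure $\star$, and $\ICoh(Z)$, with its usual action of $\HH(Z)$, is a bimodule defining a Morita equivalence
\[
\HH(Z)\MOD\simeq(\DM(\Sing(Z))^\sh,\star)\MOD.
\]
\end{theorem}

The product $\star$ is the Fourier transform of convolution on a group prestack $\cG\to Z$ that integrates the Lie algebras $\fg_z$. It is constructed in \S\ref{ss:group}.

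\subsubsection{Commutativity} Our second result says when \eqref{eq:BLR} survives unchanged. It also shows that in the remaining cases no other choice of space or bimodule can restore it.

\begin{theorem}\label{thm:comm}
For a bounded lfp scheme $Z$, the following are equivalent:
\begin{itemize}
\item[(a)] $\fg_z$ is abelian for every closed point $z$;
\item[(b)] the monoidal structure $\star$ is the pointwise tensor product;
\item[(c)] $\HH(Z)$ is Morita equivalent to some symmetric monoidal dg category.
\end{itemize}
\end{theorem}

\subsubsection{Crystals of categories} We deduce Theorem \ref{thm:main} from a description of $\HH(Z)$-modules in terms of the $\Gm$-prestack
\[
Z^\per=\underline{\Maps}(\Spec k[u],Z),\qquad |u|=-2.
\]
Write $\Crys(Z^\per)$ for its category of sheared crystals of categories (\S\ref{ss:crys}).

\begin{theorem}\label{thm:crys}
For every lfp scheme $Z$, there is an equivalence
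\[
\HH(Z)\MOD\simeq\Crys(Z^\per).
\]
\end{theorem}

Here $Z$ may be unbounded. In that case $\HH(Z)$ stands for the category of relative D-modules along the diagonal of $Z$, and its monoidal structure is supplied by the proof (\S\ref{sss:End}).

\subsubsection{} The hypothesis on the cotangent complex cannot simply be dropped. For a classical scheme that is not lfp, $\ICoh_0((Z\times Z)^\wedge_Z)$ does not contain the monoidal unit (Proposition \ref{prop:range}). We do not treat algebraic stacks.

\subsection{Examples}

\subsubsection{The quasi-smooth case} Here $\fg_z$ is abelian for degree reasons, and we obtain a new proof of \eqref{eq:BLR}. Up to higher homotopy that D-modules do not see, $\cG$ is the intrinsic normal sheaf $h^1/h^0(\Tan_Z)$.

\subsubsection{The case of a truncated polynomial algebra} Let $Z=\Spec k[y]/y^n$, with $|y|=-2$ and $n\ge2$. Its tangent complex lives in degrees $2$ and $2n+1$. Thus \eqref{eq:BLR} holds, and $\Sing(Z)$ is a line whose coordinate has weight $n+1$.

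\subsubsection{The Heisenberg case} Let
\[
Z=\Spec k[\alpha,\beta,\gamma],\qquad |\alpha|=|\beta|=-1,\quad|\gamma|=-3,\quad d\gamma=\alpha\beta.
\]
This algebra has dimension $8$, so $Z$ is bounded and lfp, and $\fg_z$ is the Lie algebra of the Heisenberg group $N$. Therefore $\HH(Z)$ is Morita equivalent to $\DM(N)^\sh$ under convolution, and to no symmetric monoidal category. Under Koszul duality, the first assertion is a sheared form of the known equivalence between strong group actions and modules over Harish-Chandra bimodules \cite{Be17,Be19}.

\subsection{Miscellanea}

\subsubsection{} The action in \cite{BLR} is built from the crystal structure on the category of singularities \cite{AG18}, which requires quasi-smoothness. We instead construct a generator of $\Crys(Z^\per)$ and compute its endomorphisms by induction on the cells of $Z$. From \cite{BLR} we use the observation that $\DM(Z)$-linearity of a functor is a property.

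\subsubsection{} The relative D-modules of \S\ref{s:relD} are a version, for nonconnective algebras, of the categories $\ICoh_0$ and the derived D-modules of \cite{AG18,Be21}; see also \cite{TV}. Probing a derived space by even periodic rings is the idea behind Gregoric's even periodization \cite{Gr}. Proposition \ref{prop:local} is a version in families of Halperin's finiteness criterion for minimal models \cite{Ha}, and its proof uses an elementary rational case of the Nullstellensatz of \cite{BSY}. A theory of singular support beyond the quasi-smooth case, due to di Fiore and Stefanich, is announced in \cite{Dh}.

\subsection{Conventions}

\subsubsection{} The field $k$ is algebraically closed of characteristic zero. Schemes are derived, quasi-compact, separated and almost of finite type. Bounded means eventually coconnective. Commutative dg algebras are graded cohomologically and need not be connective. Shearing shifts weight $i$ by $[-2i]$, and $\Lambda=k[u^{\pm1}]$ with $|u|=-2$.

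\subsubsection{} All dg categories are cocomplete, and functors between them are continuous. A Morita equivalence is an equivalence of categories of modules that commutes with tensoring by dg categories. We identify left and right $\HH(Z)$-modules using the flip of $Z\times Z$.

\section{Relative D-modules}\label{s:relD}

We need relative D-modules for maps such as $\Spec\Lambda\to Z$, whose source is not connective. We proceed in three steps:
\begin{itemize}
\item In \S\ref{ss:defD} we define them and describe them by Weyl algebras.
\item In \S\ref{ss:ind} we study induction.
\item In \S\ref{ss:icoh} we compare them with ind-coherent sheaves.
\end{itemize}

\subsection{The definition}\label{ss:defD}

\subsubsection{} A \emph{cell extension} of a commutative dg algebra $A$ is a free graded commutative extension $A[z_1,\dots,z_r]$ with $dz_i\in A[z_1,\dots,z_{i-1}]$. Let $\Aff$ be the opposite of the $\infty$-category of algebras equivalent to a cell extension of $k$. It has finite limits. By taking mapping cylinders, any chain of morphisms in $\Aff$ can be modeled by a chain of cell extensions.

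A \emph{chart} is an object of $\Aff$ having a model with generators in degrees $\le0$. The open charts in an lfp scheme form a basis of its topology.

For $Y\to Z$ in $\Aff$, we abbreviate $\cC\otimes_{\QCoh(Z)}\QCoh(Y)$ to $\cC\otimes_ZY$. This operation commutes with limits in $\cC$.

\subsubsection{} Let $Y=\Spec B\to Z=\Spec A$ be a morphism in $\Aff$. Let $P^m_n$ be the quotient of $B^{\otimes_A(n+1)}$ by the $(m+1)$-st step of the derived adic filtration of the multiplication map to $B$. It is functorial in $Y\to Z$ and cosimplicial in $n$, and its graded pieces are $\Sym^j_B(\Cot_{B/A}^{\oplus n})$ for $j\le m$. If $B=A[z_1,\dots,z_r]$ is a cell extension, then
\[
P^m_n=B[\zeta]/(\zeta)^{m+1},
\]
where the variables $\zeta$ are the differences between the zeroth copy of each $z_i$ and its other $n$ copies. We define
\[
\DM(Y/Z)=\lim_{[n]\in\Delta}\lim_m\,P^m_n\Mod.
\]
This is a symmetric monoidal category, contravariant in the arrow $Y\to Z$. We have $\DM(Y/Y)=\QCoh(Y)$. Replacing $Z$ by an open subscheme through which $Y$ factors does not change $\DM(Y/Z)$.

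\begin{lemma}\label{lem:weyl}
For a cell extension $A\to B$, the category $\DM(Y/Z)$ is the derived category of modules over the dg algebra $W_{B/A}=B\langle\partial_1,\dots,\partial_r\rangle$ of $A$-linear differential operators. Pullbacks and tensor products are given by the usual formulas for connections.
\end{lemma}

\subsubsection{Proof} Each $P^m_1$ is a perfect $B$-module. Hence the pullback functor $B\Mod\to\lim_mP^m_1\Mod$ has the left adjoint
\[
(M_m)\mapsto\colim_m\,(P^m_1)^\vee\otimes_{P^m_1}M_m,
\]
which commutes with base change. As pro-algebras, $P_{n+1}\simeq P_1\otimes_BP_n$. By \cite[Theorem 4.7.5.2]{HA}, $\DM(Y/Z)$ is therefore monadic over $B\Mod$, and the monad is given by the bimodule $\colim_m(P^m_1)^\vee=W_{B/A}$.

Taylor's formula turns a $W_{B/A}$-module that is K-flat over $B$ into an object of $\DM(Y/Z)$, compatibly with pullbacks and tensor products. This functor induces the identification of monads just given, so it is an equivalence. \qed

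\subsection{Induction}\label{ss:ind}

\begin{lemma}\label{lem:ind}
(a) The natural functors
\begin{gather*}
\DM(Y/Z)\otimes\DM(Y'/Z')\to\DM(Y\times Y'/Z\times Z'),\\
\DM(Y/Z)\otimes_ZZ'\to\DM(Y\times_ZZ'/Z')
\end{gather*}
are equivalences.

(b) For $Y\to Z'\to Z$, the functor $\oblv:\DM(Y/Z)\to\DM(Y/Z')$ is conservative and has a left adjoint $\ind$. The latter is $\DM(Y/Z)$-linear and commutes with pullback along any $Y'\to Y$.
\end{lemma}

\subsubsection{Proof} Part (a) holds already for the Weyl algebras. For (b), choose cell extensions $A\subset A'\subset B\subset B'$, and let $x$ be the list of generators of $A'$ over $A$. The functor $\oblv$ is restriction along $W_{B/A'}\subset W_{B/A}$. The larger algebra is a semi-free right module over the smaller one, with basis the monomials in $\partial_x$. So $\ind(M)=k[\partial_x]\otimes M$ as a graded vector space. For cofibrant $M$ and $N$, the maps
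\[
\ind(M\otimes_B\oblv N)\to\ind(M)\otimes_BN,\qquad \ind(B'\otimes_BM)\to B'\otimes_B\ind(M)
\]
are unipotent with respect to the degree in $\partial_x$, by the Leibniz rule. Hence they are isomorphisms. \qed

\subsubsection{A reduction principle}\label{sss:red} Consider a commutative square of dg categories
\[
\begin{array}{ccc}
\cC&\xrightarrow{\ F\ }&\cC'\\
\downarrow&&\downarrow\\
\cC_0&\xrightarrow{\ F_0\ }&\cC'_0.
\end{array}
\]
Suppose that the vertical functors are conservative, and that they have left adjoints with which the horizontal functors commute. If $F_0$ is fully faithful, or an equivalence, then so is $F$. This follows by adjunction, because the images of the left adjoints generate.

For instance, let $\cC$ be a $\DM(Y/Z)$-module. By Lemma \ref{lem:ind}(b), the functor $\cC\to\cC\otimes_{\DM(Y/Z)}\QCoh(Y)$ has a left adjoint, natural in $\cC$, whose image generates. Therefore $(-)\otimes_{\DM(Y/Z)}\QCoh(Y)$ reflects equivalences.

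\subsection{Relation to ind-coherent sheaves}\label{ss:icoh}

\begin{lemma}\label{lem:ups}
Let $Y\to Z$ be a morphism of charts, with $Y$ bounded. Then $\Upsilon_Y$ lifts, naturally in $Y\to Z$, to a fully faithful symmetric monoidal functor
\[
\Upsilon:\DM(Y/Z)\to\ICoh(Z^\wedge_Y).
\]
It is an equivalence if $Y$ is smooth.
\end{lemma}

\subsubsection{Proof} Choose a model with generators in degrees $\le0$. Let $J\subset B[\zeta]$ be the ideal generated by those $\zeta$ that have degree zero. In any bounded range of degrees, the powers of $(\zeta)$ and of $J$ are cofinal in one another. So, on bounded test rings, $\colim_m\Spec P^m_n$ is the completion of $Y\times_Z\dots\times_ZY$ along the diagonal. These completions form the \v{C}ech nerve of $Y\to Z^\wedge_Y$, and $\ICoh$ descends along this map \cite[Chapter 3]{GR}. The functors $\Upsilon$ of the schemes $\Spec P^m_n$ thus give the lift.

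For the projection $p:\Spec P^m_1\to Y$ we have $p_*p^!\omega_Y=(P^m_1)^\vee\otimes\omega_Y$. Hence the lift commutes with the left adjoints of restriction to $Y$. Now apply \S\ref{sss:red}, using that $\Upsilon_Y$ is fully faithful for bounded $Y$ and an equivalence for smooth $Y$. \qed

\subsubsection{} Combining the lemma with \cite[Proposition 3.1.2]{AG18}, we obtain for every smooth chart $S\to Z$
\begin{equation}\label{eq:AG}
\DM(S/Z)\simeq\ICoh(Z^\wedge_S)\simeq\DM(S)\otimes_{\DM(Z)}\ICoh(Z).
\end{equation}
Here and below, $\DM(X)$ with a single argument denotes ordinary D-modules.

\section{Sheared crystals of categories}

This section concerns the right-hand side of Theorem \ref{thm:crys}.
\begin{itemize}
\item In \S\ref{ss:crys} we define sheared crystals, using only smooth test schemes.
\item In \S\ref{ss:contr} we show that they do not see higher linear homotopy.
\item In \S\ref{ss:per} we describe how $Z^\per$ changes when a cell is attached.
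\end{itemize}

\subsection{Graded prestacks}\label{ss:crys}

\subsubsection{} Recall that a standard smooth scheme is an affine complete intersection with an invertible maximal Jacobian minor. It is a chart, and it is \'etale over an affine space. A \emph{test scheme} is a $\Gm$-scheme $T=S\times\Gm$ with $S$ standard smooth. Morphisms of test schemes are equivariant maps, and test schemes are closed under products.

We give the coordinate $u$ on $\Gm$ the weight $-1$. Shearing $\mathscr O(T)$ then produces the object $T^\sh=S\times\Spec\Lambda$ of $\Aff$. Shearing commutes with limits and with the formation of $P^m_n$, so
\[
\DM(T^\sh/\pt)\simeq\DM(T)^\sh\simeq\DM(S)\otimes\cK,\qquad\text{where }\cK=\DM(\Gm)^\sh.
\]

\subsubsection{} A \emph{graded prestack} is a presheaf of spaces on test schemes. A prestack with a $\Gm$-action defines one by taking equivariant maps. Graded prestacks over $T$ are the same as presheaves on standard smooth schemes over $S$. We put
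\[
\Crys(\cX)=\lim_{T\to\cX}\DM(T)^\sh\MOD,\qquad\Gamma(\cX;\cC)=\lim_{T\to\cX}\cC(T).
\]

\begin{lemma}\label{lem:scheme}
If $X$ is a scheme with a $\Gm$-action, then $\Crys(X)\simeq\DM(X)^\sh\MOD$.
\end{lemma}

\subsubsection{Proof} We use two standard facts about maps of schemes to $X$: the module $\DM(X')$ is dualizable over $\DM(X)$, and
\begin{equation}\label{eq:kunneth}
\DM(X')\otimes_{\DM(X)}\DM(X'')\simeq\DM(X'\times_XX'').
\end{equation}
By Barr--Beck, module categories descend along a symmetric monoidal functor $\cA\to\cB$ if $\cB$ is dualizable over $\cA$ and $\cB\otimes_\cA(-)$ reflects equivalences. This applies to $p^!$ for a proper surjection $p$, by \S\ref{sss:red}: the left adjoint $p_*$ is linear and its image generates. \'Etale descent for $\DM(-)\MOD$ holds by \cite{Ga}.

Thus $X\mapsto(\DM(X)\otimes\cK)\MOD$ is a cdh sheaf on classical schemes of finite type. Such sheaves are hypercomplete \cite{Vo}, and by resolution of singularities every scheme has a cdh cover by standard smooth ones. So this sheaf is right Kan extended from standard smooth schemes. This proves the lemma for $X\times\Gm$.

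Finally, the graded prestack $X$ is the colimit of the \v{C}ech nerve of $X\times\Gm\to X$. Module categories descend along $\mathrm{Vect}\to\cK$, since $\cK$ is compactly generated and maps to $\Lambda\Mod$, and $k$ is a direct summand of $\Lambda$. \qed

\subsubsection{} For $f:\cX'\to\cX$, the pullback $f^*$ has the right adjoint
\[
(f_*\cC)(T)=\Gamma(\cX'\times_\cX T;\cC),
\]
which therefore commutes with base change. To see that this formula defines a crystal, assume that $\cX$ is a test scheme and write $\cX'$ as a colimit of test schemes. Pullback along a map of test schemes preserves limits, by dualizability. So we may assume that $\cX'$ is a test scheme too, and then we use Lemma \ref{lem:scheme} and \eqref{eq:kunneth}.

\subsection{Contractibility}\label{ss:contr}

\subsubsection{} A connective complex $E$ of $\mathscr O(S)$-modules defines a graded prestack $\bV(E)$ over $T$, whose value on $S'\to S$ is the space underlying $E\otimes_{\mathscr O(S)}\mathscr O(S')$.

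\begin{lemma}\label{lem:contr}
Suppose that every base change of $f:\cX'\to\cX$ to a test scheme has the form $\bV(E)$, with $E$ in degrees $\le-n$.
\begin{itemize}
\item[(a)] If $n\ge0$, then $\Gamma(\cX;\cC)\to\Gamma(\cX';f^*\cC)$ is fully faithful for all $\cC$.
\item[(b)] If $n\ge1$, then it is an equivalence, and $f^*$ is fully faithful.
\item[(c)] If $n\ge2$, then $f^*$ is an equivalence.
\end{itemize}
\end{lemma}

\subsubsection{Proof} By passing to limits, we may assume that $f$ is $\bV(E)\to T$. For objects $c,c'$ of $\cC(T)$, the presheaf $S'\mapsto\Hom(c|_{S'},c'|_{S'})$ is $\bA^1$-invariant. Scaling makes $f$ an $\bA^1$-homotopy equivalence, which gives (a).

If $n\ge1$, then $\bV(E)$ is the realization of the bar construction of $\bV(E[-1])$. A map of cosimplicial categories that is termwise fully faithful, and an equivalence in degree zero, induces an equivalence on totalizations. Applied to $\Gamma$, this deduces (b) from (a). Applied to $\Crys$, it deduces (c) from (b). \qed

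\subsection{Periodization}\label{ss:per}

\subsubsection{} For $Z\in\Aff$ we set $Z^\per(T)=\Maps(T^\sh,Z)$. For a scheme $Z$ we set $Z^\per(T)=\Maps(S\times\Spec k[u],Z)$. The two definitions agree on charts, because $k[u]$ is the connective cover of $\Lambda$. Both commute with fiber products. We denote $f^\per$ simply by $f$.

Give a scheme $Z$ the trivial $\Gm$-action. Constant maps and evaluation at $u=0$ define
\[
Z\xrightarrow{\ i\ }Z^\per\xrightarrow{\ r\ }Z,\qquad r\circ i=\id.
\]
For an open subscheme $U\subset Z$ we have $U^\per=r^{-1}(U)$. So crystals on $Z^\per$ can be glued from charts.

\begin{lemma}\label{lem:test}
The map $T\to(T^\sh)^\per$ induces an equivalence on $\Crys$.
\end{lemma}

\subsubsection{Proof} Passing to cohomology rings gives a retraction $(T^\sh)^\per\to T$. Choose an \'etale map $k[x_1,\dots,x_d]\to\mathscr O(S)$. Maps out of \'etale extensions and localizations are determined on cohomology rings \cite[\S7.5]{HA}. So the fibers of the retraction are the same as for the free algebra $k[x_1,\dots,x_d,u]$. They are $\bV(\bigoplus_{j\ge1}\mathscr O^{d+1}[2j])$, and Lemma \ref{lem:contr}(c) applies. \qed

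\subsubsection{}\label{sss:cell} Suppose that $f:Y\to Z$ in $\Aff$ adjoins a single generator. Given $T\to Z^\per$, put
\[
Y_T=Y\times_ZT^\sh,\qquad\cX_T=Y^\per\times_{Z^\per}T.
\]
Over $T^\sh$ we may rescale the generator by a power of $u$. There are two cases.

If the generator is \emph{even}, its differential vanishes on $T^\sh$. Then
\[
Y_T=(\bA^1\times T)^\sh,\qquad\cX_T=\bA^1\times\bV\Big(\bigoplus_{j\ge1}\mathscr O[2j]\Big).
\]
By Lemma \ref{lem:contr}, crystals on $\cX_T$ are the same as crystals on $\bA^1\times T$.

If the generator is \emph{odd}, its differential is a function $h$ on $S$. Let $K$ be the derived zero locus of $h$. Then
\[
Y_T=K\times\Spec\Lambda,\qquad\cX_T=K\times_S\bV\Big(\bigoplus_{j\ge0}\mathscr O[2j+1]\Big).
\]
By Lemma \ref{lem:contr}, crystals on $\cX_T$ are the same as crystals on $K\times\Gm\times B\Ga$. These are modules over $\DM(K)\otimes\cK$ with a strong action of $\Ga$.

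\begin{proposition}\label{prop:proj}
For every $f:Y\to Z$ in $\Aff$, the functor $f_*:\Crys(Y^\per)\to\Crys(Z^\per)$ preserves colimits and satisfies the projection formula.
\end{proposition}

\subsubsection{Proof} It suffices to treat a single generator and, by base change, the map $\cX_T\to T$. In the even case the pushforward is restriction of scalars. In the odd case it is the functor of strong $\Ga$-invariants, followed by restriction of scalars. Invariants for $\Ga$ agree with coinvariants \cite{Be17}, so they commute with colimits and tensor products. \qed

\section{Hochschild cochains and crystals}

Our aim here is Theorem \ref{thm:crys}.
\begin{itemize}
\item In \S\ref{ss:P} we construct a self-dual crystal $\cP_Z$ and state a descent theorem for it.
\item In \S\ref{ss:descent} we prove the descent theorem.
\item In \S\ref{ss:gen} we show that $\cP_Z$ is a generator with endomorphisms $\HH(Z)$.
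\end{itemize}

\subsection{The crystal of formal neighborhoods}\label{ss:P}

\begin{proposition}\label{prop:P}
For $Z\in\Aff$, the assignment $\cP_Z(T)=\DM(T^\sh/Z)$ is a commutative algebra in $\Crys(Z^\per)$. We have $\cP_{Z\times Z'}\simeq\cP_Z\boxtimes\cP_{Z'}$, and $\cP_Z$ is self-dual.
\end{proposition}

\subsubsection{Proof} For $T'\to T\to Z^\per$, we must show that
\[
\DM(T')^\sh\otimes_{\DM(T)^\sh}\DM(T^\sh/Z)\to\DM((T')^\sh/Z)
\]
is an equivalence. By Lemma \ref{lem:ind}(b) and \S\ref{sss:red}, we may replace $Z$ by $T^\sh$. After a change of the coordinate $u$, the map $T'\to T$ is the product of a map $S'\to S$ with $\Gm$. The claim is then \eqref{eq:AG} for $S'\to S$, tensored with $\Lambda\Mod$.

The product formula holds on $T\times T$ by Lemma \ref{lem:ind}(a), and hence on $T$ by restriction to the diagonal.

Consequently, the unit and multiplication of $\cP_Z$ are the functors $\oblv$ for $Z\to\pt$ and $Z\to Z\times Z$. By Lemma \ref{lem:ind}(b) they have left adjoints $\epsilon$ and $\delta$ in $\Crys(Z^\per)$, and $\delta$ is linear over $\cP_Z\otimes\cP_Z$. Passing to left adjoints in the unit axiom gives $(\id\otimes\epsilon)\circ\delta\simeq\id$. Hence
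\begin{equation}\label{eq:frob}
(\id\otimes\epsilon)\big(\delta(a)\cdot(\one\boxtimes b)\big)\simeq(\id\otimes\epsilon)\,\delta(ab)\simeq ab.
\end{equation}
Taking $a=\one$, and using symmetry, we see that $\delta(\one)$ and $a\boxtimes b\mapsto\epsilon(ab)$ are duality data. \qed

\subsubsection{} For an lfp scheme $Z$, the crystals of its charts glue to a self-dual crystal $\cP_Z$. By \eqref{eq:AG},
\begin{equation}\label{eq:iP}
i^*\cP_Z\simeq\ICoh(Z)\quad\text{in}\quad\Crys(Z)\simeq\DM(Z)\MOD,
\end{equation}
compatibly with the actions of $\QCoh(Z)$.

\begin{theorem}\label{thm:descent}
For every $f:Y\to Z$ in $\Aff$, the natural morphism
\[
\alpha:\cP_Z\otimes_ZY\to f_*\cP_Y
\]
is an equivalence.
\end{theorem}

For $Z=\pt$, this says that $\QCoh(Y)\simeq\Gamma(Y^\per;\cP_Y)$. Lemma \ref{lem:ind}(b) and \S\ref{sss:red} then give:

\begin{corollary}\label{cor:descent}
For every $f:Y\to Z$ in $\Aff$, we have $\DM(Y/Z)\simeq\Gamma(Y^\per;f^*\cP_Z)$.
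\end{corollary}

\subsection{Proof of Theorem \ref{thm:descent}}\label{ss:descent}

\subsubsection{} The assertion is stable under composition, because $(-)\otimes_ZY$ commutes with limits. So we may assume that we are in the situation of \S\ref{sss:cell}. By Lemma \ref{lem:ind}(a), $\alpha(T)$ is the pullback functor
\[
\DM(Y_T/Y)\to\lim_{T'\to\cX_T}\DM((T')^\sh/Y).
\]
By \S\ref{sss:red}, it is fully faithful, or an equivalence, as soon as this is true of
\[
\beta_T:\QCoh(Y_T)\to\lim_{T'\to\cX_T}\DM((T')^\sh/Y_T)=\Gamma(\cX_T;\cP_{Y_T}).
\]
In the even case, the target is the value of $\cP_{Y_T}$ on $\bA^1\times T$. This is $\DM(Y_T/Y_T)$, so $\beta_T$ is an equivalence. From now on the generator is odd.

\subsubsection{} We first show that $\beta_T$ is fully faithful. The zero section $K\times\Gm\to\cX_T$ has fibers $\bV(\bigoplus_{j\ge0}\mathscr O[2j])$. By Lemma \ref{lem:contr}(a), restriction to it embeds the target of $\beta_T$ fully faithfully in
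\[
\lim_{S'\to K}\DM(S'/K)\otimes\Lambda\Mod\simeq\ICoh(K)\otimes\Lambda\Mod.
\]
Here we used \eqref{eq:AG} and Lemma \ref{lem:scheme}. The composite with $\beta_T$ is $\Upsilon_K\otimes\id$, which is fully faithful because $K$ is bounded.

\subsubsection{} Next we show that $\beta_T$ is an equivalence when $h$ is invertible or zero. In the first case both sides vanish.

If $h=0$, there is a section $p:T^\sh\to Y_T$. Its \v{C}ech nerve is the bar construction $(\Ga^\bullet\times T)^\sh$. Since $\cX_T$ and $B\Ga\times T$ have the same crystals, $\beta_T$ is the functor
\[
\DM(Y_T/Y_T)\to\Tot\DM((\Ga^\bullet\times T)^\sh/Y_T).
\]
Apply $(-)\otimes_{Y_T}T^\sh$. This operation commutes with limits, and by Lemma \ref{lem:ind}(a) it turns our augmented cosimplicial category into a split one. It also reflects equivalences, because $p$ is a square-zero extension \cite[\S3.3]{Ma}. So $\beta_T$ is an equivalence.

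\subsubsection{} In general, stratify $S$ by standard smooth subschemes on each of which $h$ is invertible or zero. Every object of a $\DM(S)$-module is a finite extension of objects pushed forward from the strata. The functor $\alpha(T)$ is $\DM(S)$-linear, and its base change to each stratum is an equivalence by the previous step. Since it is fully faithful, it is essentially surjective. \qed

\subsection{Proof of Theorem \ref{thm:crys}}\label{ss:gen}

\subsubsection{} By self-duality, $\Hom(\cP_Z,\cC)\simeq\Gamma(Z^\per;\cP_Z\otimes\cC)$. We claim that this functor of $\cC$ preserves colimits, commutes with tensoring by dg categories, and reflects equivalences.

It is the composite of $r_*(\cP_Z\otimes-)$ with the forgetful functor out of $\DM(Z)\MOD$. The claim is therefore local, and we may assume that $Z$ is a chart. The first two properties follow from Proposition \ref{prop:proj}. For the third, let $g:T^\sh\to Z$ be any map. By Theorem \ref{thm:descent}, the projection formula and Lemma \ref{lem:test},
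\begin{align*}
\Gamma(Z^\per;\cP_Z\otimes\cC)\otimes_ZT^\sh&\simeq\Gamma((T^\sh)^\per;\cP_{T^\sh}\otimes g^*\cC)\\
&\simeq\QCoh(T^\sh)\otimes_{\DM(T)^\sh}\cC(T).
\end{align*}
By \S\ref{sss:red}, the last expression reflects equivalences in $\cC(T)$. This proves the claim.

By \cite[Proposition 4.8.5.8]{HA}, we obtain an equivalence
\begin{equation}\label{eq:gen}
\End(\cP_Z)^{\mathrm{rev}}\MOD\simeq\Crys(Z^\per),\qquad\cM\mapsto\cM\otimes_{\End(\cP_Z)}\cP_Z.
\end{equation}

\subsubsection{}\label{sss:End} We have $\End(\cP_Z)\simeq\Gamma(Z^\per;\cP_Z\otimes\cP_Z)$. For a chart, Proposition \ref{prop:P} and Corollary \ref{cor:descent} identify this with $\DM(Z/Z\times Z)$. So in general $\End(\cP_Z)$ is the category of relative D-modules along the diagonal, and composition makes it monoidal. For unbounded $Z$ this is our definition of $\HH(Z)$.

\subsubsection{}\label{sss:H} Let $Z$ be bounded. From \eqref{eq:iP} we get monoidal functors
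\[
\End(\cP_Z)\to\End_{\DM(Z)}(\ICoh(Z))\to\End(\ICoh(Z)).
\]
The second is fully faithful by \cite[\S2.4]{BLR}. The first is restriction of sections of $\cP_Z\otimes\cP_Z$ along $i$. On a chart, it is the functor
\[
\DM(Z/Z\times Z)\to\lim_{S\to Z}\DM(S/Z\times Z)\simeq\ICoh((Z\times Z)^\wedge_Z).
\]
By naturality this is the functor $\Upsilon$ of Lemma \ref{lem:ups}, so it is fully faithful as well.

It remains to find the image. The multiplication of $\cP_Z$ is conservative. Hence $\End(\cP_Z)$ is generated under colimits by the objects $\delta(E)$ with $E\in\Gamma(Z^\per;\cP_Z)=\QCoh(Z)$. By \eqref{eq:frob}, $\delta(E)$ acts as $E\otimes(-)$, which has kernel $\Delta_*\Upsilon_Z(E)$. These kernels generate $\HH(Z)$, by the monadic description of $\ICoh_0$ in \cite{Be21}. Thus $\End(\cP_Z)\simeq\HH(Z)$ as monoidal categories, compatibly with their actions on $\ICoh(Z)$. \qed

\section{Morita equivalence}

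From here on $Z$ is bounded and lfp. We prove Theorem \ref{thm:main} by showing that $Z^\per$ is the classifying stack of a group over $Z$.
\begin{itemize}
\item In \S\ref{ss:local} we extract the local consequences of boundedness.
\item In \S\ref{ss:group} we construct the group and the star product.
\item In \S\ref{ss:mainproof} we conclude.
\end{itemize}

\subsection{Local structure of bounded schemes}\label{ss:local}

\begin{proposition}\label{prop:local}
Every closed point $z\in Z$ has an affine neighborhood $U$ such that:
\begin{itemize}
\item[(a)] $U(T)\to\pi_0U^\per(T)$ is surjective for every test scheme $T$;
\item[(b)] $\Tan_Z|_{U_\red}\simeq\bigoplus_{j\ge1}[E^{2j-2}\to E^{2j-1}]$, where $E^n$ is a vector bundle placed in degree $n$.
\end{itemize}
\end{proposition}

\subsubsection{A Nullstellensatz}\label{sss:null} We first note that a cell extension $C$ of $\Lambda$ with nonzero cohomology admits a $\Lambda$-algebra map to $\Lambda$.

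Rescale the even generators $y$ to degree $0$ and the odd generators $e_l$ to degree $-1$. Modulo the odd generators, $de_l$ is a polynomial $h_l\in k[y]$. A common zero of the $h_l$ gives the required map. If there is none, write $1=\sum a_lh_l$. Then $d(\sum a_le_l)=1+\nu$, where $\nu$ lies in the nilpotent ideal generated by the $e_l$. So an invertible cocycle is exact, and $C\simeq0$.

\subsubsection{Proof of Proposition \ref{prop:local}(a)} By \cite[Theorem 4.1]{BBJ}, we may assume that $Z=\Spec A$, where $A$ is a cell extension of a smooth algebra $A^0$ by generators of negative degree, and the differential of $\Omega^1_A$ vanishes at $z$.

The fiber $A_z=A\otimes_{A^0}k$ is then a cell extension of $k$ with decomposable differential. It is bounded, because $A^0$ is regular. So it is a finite extension of shifts of $k$, as a module over itself.

We claim that every strict map $\phi:A_z\to\Lambda$ is the augmentation. By what we just said, the derived tensor product $\Lambda\otimes_{A_z}k$ is nonzero. By \S\ref{sss:null}, there is a homotopy $\Phi:A_z\to\Lambda[t,dt]$ from the augmentation to $\phi$. It sends odd generators to multiples of $dt$. Let $y$ be an even generator, and assume inductively that $\Phi$ kills the earlier even generators. Every monomial of $dy$ contains such a generator or at least two odd generators. Hence $d\Phi(y)=\Phi(dy)=0$, so $\Phi(y)$ is constant in $t$ and therefore zero. This proves the claim.

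Now a strict map $A\to\mathscr O(S)\otimes\Lambda$ kills the odd generators and sends each generator $y$ of degree $-2j$ to $a_yu^j$. Such maps are classified by a closed subscheme $X\subset Z_{\mathrm{cl}}\times\bA^N$, with coordinates $a_y$. It is stable under the action of $\Gm$ that scales $a_y$ by the $j$-th power. Its weighted projectivization is proper over $Z_{\mathrm{cl}}$, and has empty fiber at $z$ by the claim. So $X$ is set-theoretically the zero section over a neighborhood $U$ of $z$.

Every $T$-point of $U^\per$ is homotopic to a strict map, because $A^0$ is smooth and $A$ is cofibrant over it. Since $S$ is reduced, all the $a_y$ vanish. This proves (a).

\subsubsection{Proof of Proposition \ref{prop:local}(b)} Let $z'\in U$ be a closed point, and choose a scalar $c_e$ for each odd generator $e$. We define a strict map $\Phi:A_{z'}\to\Lambda[t,dt]$, equal to the augmentation at $t=0$, by induction on the generators:
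\[
\Phi(e)=c_eu^jdt\quad(|e|=1-2j),\qquad\Phi(y)=\int_0^t\Phi(dy)\quad(y\text{ even}).
\]
This respects differentials. Indeed, $\Phi(de)\in\Lambda[t]$ is closed and vanishes at $t=0$, so it is zero.

Each value of $t$ gives a point of $X$ over $z'$, so $\Phi(y)=0$ for all even $y$. Therefore $\Phi(dy)=0$. But $\Phi$ now kills all decomposable elements, and the $c_e$ are arbitrary. Hence $dy$ has no linear part at $z'$. In other words, the components $E^{2j-1}\to E^{2j}$ of the differential of $\Tan_A$ vanish at every closed point of $U$. \qed

\subsection{The star product}\label{ss:group}

\subsubsection{} Set $\cG=Z\times_{Z^\per}Z$. Since $r\circ i=\id$ and $Z(T)$ is a set, the two projections coincide, and $\pi:\cG\to Z$ is a group over $Z$. Its fibers are the loop spaces of $Z^\per$. So it is the base change along $i$ of $(\mathcal LZ)^\per\to Z^\per$, where $\mathcal LZ=Z\times_{Z\times Z}Z$.

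Put $\DM(\cG)^\sh=\pi_*\one\in\DM(Z)\MOD$. By Proposition \ref{prop:proj} and base change, $\pi_*$ satisfies the projection formula. Hence pullback along the multiplication makes $\DM(\cG)^\sh$ a coalgebra over $\DM(Z)$.

\subsubsection{}\label{sss:log} The HKR theorem identifies $\mathcal LZ$ with the total space of $\Tan_Z[-1]$ \cite{BZN}. Doubling of loops corresponds to multiplication by $2$, by the compatibility of HKR with Adams operations \cite[\S\S4.5--4.6]{Lo}. Thus the fiber of $\cG(T)$ over $f:S\to Z$ is the space underlying $f^*\Tan_Z[-1]\otimes\Lambda$. In particular we have a bijection
\[
\log:\pi_0\cG(T)_f\xrightarrow{\ \sim\ }\bigoplus_{j\ge1}H^{2j-1}(f^*\Tan_Z)\,u^j,\qquad\log(g^2)=2\log(g).
\]
By Proposition \ref{prop:local}(b), the sheaves $H^{2j-1}(\Tan_Z|_{Z_\red})$ commute with pullback. So $\log$ defines a map of graded prestacks
\[
\langle\log(-),-\rangle:\cG\times_Z\Sing(Z)\to\Ga,
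\]
where $\Gm$ acts trivially on $\Ga$. Pulling back the exponential D-module gives an object
\[
\mathrm{Exp}\in\DM(\cG)^\sh\otimes_{\DM(Z)}\DM(\Sing(Z))^\sh.
\]

\begin{proposition}\label{prop:fourier}
The object $\mathrm{Exp}$ is the unit of a duality of $\DM(Z)$-modules.
\end{proposition}

\subsubsection{Proof} We may check this on a test scheme $T\to U$, with $U$ as in Proposition \ref{prop:local}. Let $E^{\mathrm{ev}}\to E^{\mathrm{odd}}$ be the sum of the maps in part (b), pulled back to $S$. Over $T$, the prestack $\cG$ is the product of the quotient $E^{\mathrm{odd}}/E^{\mathrm{ev}}$ and some $\bV(E')$ with $E'$ in degrees $\le-2$. By Lemma \ref{lem:contr}, $(\pi_*\one)(T)$ is the category of $E^{\mathrm{ev}}$-equivariant D-modules on the vector bundle $E^{\mathrm{odd}}$, tensored with $\cK$.

The Fourier transform identifies these equivariant D-modules with D-modules on the kernel of $(E^{\mathrm{odd}})^\vee\to(E^{\mathrm{ev}})^\vee$. That kernel is $\Sing(Z)\times_ZS$, and its category of D-modules is self-dual over $\DM(S)$. \qed

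\subsubsection{} We define $\star$ to be the algebra structure on $\DM(\Sing(Z))^\sh$ that is dual to the coalgebra $\DM(\cG)^\sh$ under Proposition \ref{prop:fourier}.

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:mainproof}

\subsubsection{} By Proposition \ref{prop:local}(a), locally on $Z$ the graded prestack $Z^\per$ is the realization of the \v{C}ech nerve $\cG^\bullet$ of $i$. So $\Crys(Z^\per)\simeq\Tot\Crys(\cG^\bullet)$.

Since pushforward commutes with base change, the dual of \cite[Theorem 4.7.5.2]{HA} shows that $i^*:\Crys(Z^\per)\to\DM(Z)\MOD$ is comonadic. The comonad is $\pi_*\pi^*$, which is the operation of tensoring with the coalgebra $\DM(\cG)^\sh$. Comodules over a dualizable coalgebra are modules over its dual. Hence $i^*$ lifts to an equivalence
\[
\Crys(Z^\per)\simeq(\DM(\Sing(Z))^\sh,\star)\MOD.
\]
By \eqref{eq:iP} and \S\ref{sss:H}, its composite with \eqref{eq:gen} is $\cM\mapsto\cM\otimes_{\HH(Z)}\ICoh(Z)$. \qed

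\section{Commutativity}

We turn to Theorem \ref{thm:comm}. The implication (b)$\Rightarrow$(c) follows from Theorem \ref{thm:main}.
\begin{itemize}
\item In \S\ref{ss:abelian} we prove (a)$\Rightarrow$(b).
\item In \S\ref{ss:schr} we construct two families of categorical representations of a Heisenberg group.
\item In \S\ref{ss:obstruction} we use them to prove (c)$\Rightarrow$(a).
\end{itemize}

\subsection{The abelian case}\label{ss:abelian}

\subsubsection{}\label{sss:Gz} The fiber of $r$ at a closed point $z$ is the Maurer--Cartan space of $\Tan_{Z,z}[-1]\otimes uk[u]$. The fundamental group of such a space is $H^0$ of the Lie algebra, with the Campbell--Hausdorff product \cite[Theorem 1.1]{Bg}. So $\pi_0$ of the fiber $\cG_z$ is the unipotent group $G_z$ with Lie algebra $\fg_z$. By \S\ref{sss:log} and Lemma \ref{lem:contr}(b), the fiber at $z$ of $(\DM(\Sing(Z))^\sh,\star)$ is $\DM(G_z)^\sh$ under convolution.

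\subsubsection{Proof of (a)$\Rightarrow$(b)} Each $G_z$ is now a vector group. The polynomial map $\log:G_z\to\fg_z$ commutes with doubling, so it is linear.

Let $g,g'$ be $T$-points of $\cG$, and $\xi$ a $T$-point of $\Sing(Z)$, all over the same point of $Z$. The function $\langle\log(gg')-\log g-\log g',\xi\rangle$ vanishes at every closed point of $S$, so it is zero. Since $\Ga$ takes values in sets, this makes the pairing a homomorphism of groups over $\Sing(Z)$, with no further coherence to check.

It follows that $\mathrm{Exp}$ is multiplicative in the variable $\cG$. The equivalence
\[
(\DM(\cG)^\sh)^\vee\to(\DM(\Sing(Z))^\sh,\otimes)
\]
that it defines is therefore monoidal. \qed

\subsection{Two degenerations of the Schr\"odinger representation}\label{ss:schr}

\subsubsection{} Let $V$ be a vector space of dimension $n\ge1$. Let $N$ be the Heisenberg group generated by $V$, $V^\vee$ and the center $\Ga$. In this subsection all categories of D-modules are tensored with $\cK$. Put $\cR=\DM(\bA^1)\otimes\cK$, and let $s$ be the coordinate on $\bA^1$.

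An \emph{$N$-category} is an $\cR$-module with a strong action of $N$. For a subgroup $N'$, the invariants $\cC^{N'}$ form a full subcategory of $\cC$. The right adjoint $\Av^{N'}$ of the inclusion identifies them with the coinvariants \cite{Be17}.

\subsubsection{} Let $\cS=\DM(V\times\bA^1)$ be the $N$-category coinduced from the character $\exp(sc)$ of $V^\vee\times\Ga$. The subgroup $V$ acts by translations, and $(\xi,c)\in V^\vee\times\Ga$ acts by tensoring with $\exp(s(\xi(v)+c))$.

Let $\cV_1\subset\cS$ consist of the objects whose $!$-restriction to $s=0$ is constant along $V$, or equivalently $N$-invariant. This is an $N$-subcategory. Let $\cV_2$ be the twist of $\cV_1$ by an automorphism of $N$ that fixes the center and exchanges $V$ with $V^\vee$.

\begin{lemma}\label{lem:schr}
(a) The $\cR$-modules $\cV_l^V$ and $\cV_l^{V^\vee}$ are equivalent to $\cR$, for $l=1,2$.

(b) The functor $\Av^{V^\vee}:\cV_l^V\to\cV_l^{V^\vee}$ is an equivalence for $l=1$, but not for $l=2$.

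(c) The unit $\cR\to\End(\cV_l)$ is an equivalence, and $\Hom(\cV_2,\cV_1)\simeq\cR$. Here morphisms are taken in $N$-categories.
\end{lemma}

\subsubsection{Proof} The category $\cV_1^V$ consists of the pullbacks from $\bA^1$. The category $\cS^{V^\vee}$ consists of the D-modules supported on $C=\{sv=0\}$, and $\Av^{V^\vee}$ is $!$-restriction to $C$.

The projection $q:C\to\bA^1$ is an $\bA^1$-homotopy equivalence over $\bA^1$, so $q^!$ is fully faithful. Its image lies in $\cV_1^{V^\vee}$. Conversely, an object of $\cV_1^{V^\vee}$ is an extension of its parts over $s=0$ and $s\ne0$, and both lie in the image of $q^!$ by base change. This proves (a), and also (b) for $l=1$.

For $l=2$ we must consider $\Av^V:\cV_1^{V^\vee}\to\cV_1^V$. Up to a shift, this is the endofunctor of $\cR$ given by tensoring with $q_*\omega_C$. The scheme $C$ is the union of $\bA^1$ and $V$, which meet in a point. Hence
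\[
q_*\omega_C\simeq\mathrm{cone}\big(\delta_0\to\omega_{\bA^1}\oplus\delta_0[2n]\big)\simeq j_*\omega\oplus\delta_0[2n],
\]
where $j$ is the inclusion of $\{s\ne0\}$. Tensoring with this object kills the nonzero boundary map $j_*\omega\to\delta_0[1]$, so it is not an equivalence.

For (c), note that the center acts on $\cV_l$ by $\exp(sc)$. Frobenius reciprocity and (a) give
\[
\Hom(\cV_l,\cS)\simeq\Hom_\cR(\cV_l^{V^\vee},\cR)\simeq\cR.
\]
Every morphism $\cV_l\to\cS$ lands in $\cV_1$, because all objects of $\cV_l$ supported over $s=0$ are $N$-invariant. Finally, the inclusion $\cV_1\to\cS$ corresponds to $!$-restriction to $v=0$. That functor is inverse to $q^!$, so the inclusion is a free generator. This computes $\End(\cV_1)$, and $\End(\cV_2)$ follows by twisting. \qed

\subsection{The obstruction}\label{ss:obstruction}

\subsubsection{Proof of (c)$\Rightarrow$(a)} Suppose that some $\fg_z$ is not abelian. Being nilpotent, it has a quotient whose commutator subalgebra is a central line. Such a Lie algebra is the product of a Heisenberg algebra and an abelian one. So $G_z$ surjects onto a group $N$ as in \S\ref{ss:schr}.

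Write $\cA=(\DM(\Sing(Z))^\sh,\star)$. Tensoring with $\cK$ removes the shearing, since a $\Gm$-action becomes trivial after taking the product with $\Gm$. By \S\ref{sss:Gz}, restriction to $z$ and pushforward to $N$ give monoidal functors
\[
\cA\otimes\cR\to\DM(G_z)\otimes\cR\to\DM(N)\otimes\cR.
\]
Restriction of scalars along each of them is fully faithful. For the first this is Kashiwara's lemma, and for the second it holds because the kernel of $G_z\to N$ is unipotent. So $N$-categories form a full subcategory of $(\cA\otimes\cR)\MOD$.

Extension of scalars, followed by invariants for $V$ or $V^\vee$, defines functors
\[
F,F':(\cA\otimes\cR)\MOD\to\cR\MOD,
\]
and $\Av^{V^\vee}$ defines a natural transformation $\theta:F\to F'$. All of these commute with tensoring by $\cR$-modules.

\subsubsection{} Now suppose that $\HH(Z)$, and hence $\cA$, is Morita equivalent to a symmetric monoidal category. Tensoring with $\cR$, we get an $\cR$-linear equivalence $(\cA\otimes\cR)\MOD\simeq\cB\MOD$, where $\cB$ is a commutative $\cR$-algebra. Let $\cM_l$ be the $\cB$-module corresponding to $\cV_l$.

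Because $\cB$ is commutative, the categories $\End_\cB(\cM_l)$ and $\cE=\Hom_\cB(\cM_2,\cM_1)$ are again $\cB$-modules. By Lemma \ref{lem:schr}(c), composition with a free generator of $\cE$ over $\cR$ gives $\cB$-linear equivalences
\[
\End_\cB(\cM_1)\simeq\cE\simeq\End_\cB(\cM_2).
\]
By the same lemma, the evaluation functor $\End_\cB(\cM_l)\otimes_\cR\cM_l\to\cM_l$ is an equivalence, and it is $\cB$-linear for the action on the first factor. Thus
\[
\cM_l\simeq\cE\otimes_\cR\cM_l\qquad(l=1,2),
\]
where on the right $\cB$ acts through $\cE$, and $\cM_l$ is regarded only as an $\cR$-module.

It follows that $\theta(\cM_l)\simeq\theta(\cE)\otimes_\cR\cM_l$. By Lemma \ref{lem:schr}(a), $F(\cE)\otimes_\cR\cM_1\simeq\cR$, so $\cM_1$ is an invertible $\cR$-module. Since $\theta(\cM_1)$ is an equivalence, so is $\theta(\cE)$, and hence so is $\theta(\cM_2)$. This contradicts Lemma \ref{lem:schr}(b). \qed

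\appendix

\section{The hypothesis on the cotangent complex}

\subsection{Classical schemes} We record a consequence of a theorem of Briggs and Iyengar.

\begin{proposition}\label{prop:range}
Let $Z$ be a classical scheme. If $\Delta_*\omega_Z$ belongs to $\ICoh_0((Z\times Z)^\wedge_Z)$, then $Z$ is a local complete intersection, and in particular lfp.
\end{proposition}

\subsubsection{Proof} We may assume that $Z$ is closed in an affine space $X$. Let $\Theta\in\ICoh(Z)$ be the Serre dual of $\Cot_Z$, so that $\Hom(\mathscr F,\Theta)=\Hom(\Cot_Z,\mathbb D\mathscr F)$ for coherent $\mathscr F$. By HKR, $\Theta[-1]$ is a direct summand of $\Delta^!\Delta_*\omega_Z$. The hypothesis therefore makes $\Theta$ a filtered colimit of objects $\Upsilon_Z(E)$ with $E$ perfect.

The skyscraper $k_z$ at a closed point is compact in $\ICoh(Z)$. Hence every map $\Cot_Z\to k_z[1]$ factors through a perfect complex. The same then holds for every map $\Cot_{Z/X}\to k_z[1]$, because the cone of $\Cot_Z\to\Cot_{Z/X}$ is perfect.

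Briggs and Iyengar prove that a surjection of local rings of finite projective dimension with this last property is a complete intersection. See the third theorem in the introduction of \cite{BI} and the discussion following it. \qed

\end{document}
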